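\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rchi}{\widetilde{\chi}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}

\title{Peirce components of left regular bands by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Commins and Steinberg showed that when a finite group acts on a connected \textit{CW left regular band}, the \textit{Peirce components} of the semigroup algebra are the top cohomology groups of intervals in the support semilattice, twisted by two sign characters. Their argument rests on the quiver presentation of the algebra.

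We give a short proof that counts fixed points instead. The only fact it needs about the structure of the algebra is Brown's description of the radical. The count is valid for every connected left regular band, so it also yields the theorems of Commins and Steinberg on hereditary algebras and derangement representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical context}

\subsubsection{Peirce components of LRB algebras}
A \textbf{left regular band}, or \textbf{LRB}, is a finite semigroup in which the identities $x^2=x$ and $xyx=xy$ hold. The faces of a real hyperplane arrangement form the basic example. LRB algebras entered combinatorics through the random walks of Bidigare--Hanlon--Rockmore \cite{BHR} and Brown \cite{Brown}. Brown identified the radical of the algebra $\kk B$ of an LRB $B$. It follows from his result that, when $\kk B$ is unital, it has a complete family of primitive orthogonal idempotents $E_X$ indexed by the \textit{support semilattice} $\Lambda$ of $B$. The spaces $E_Y\cdot\kk B\cdot E_X$ are the \textit{Peirce components}.

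Saliola computed the dimensions of these spaces \cite{Saliola07} and found a quiver presentation of $\kk B$ for arrangements \cite{Saliola09}. Margolis--Saliola--Steinberg \cite{MSS} extended the presentation to \textit{CW LRBs}, a class that includes the LRBs of oriented matroids and of $\mathrm{CAT}(0)$-cube complexes. Steinberg has recently shown that it holds over the integers \cite{Steinberg}.

\subsubsection{Peirce components with symmetry}
When a group acts on $B$, the Peirce components become representations of stabilizer subgroups. For a real central arrangement they are the cohomology groups of intervals in the intersection lattice, twisted by determinants; see Saliola \cite{Saliola08} and Aguiar--Mahajan \cite[Chapter 14]{AM}. Commins and Steinberg \cite{CS} generalized this description to all connected CW LRBs.

Their proof \cite[\S6]{CS} identifies $\kk B$ with the cellular chain complex of a CW complex on which $B$ acts, with the cells oriented compatibly with that action. It takes generators and relations for each Peirce component from the proof of the quiver presentation \cite[Theorem 6.1]{MSS}. These are rewritten in terms of the cellular boundary map, through which the group action can be followed.

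\subsection{Summary}
We fix an LRB $B$, a finite group $G$ acting on $B$ by automorphisms, and a field $\kk$ in which $|G|$ is invertible. We always assume that $\kk B$ is unital. Such LRBs are called \textbf{connected}; see \cite[Theorem 4.15]{MSS} for the reason. The $E_X$ are chosen so that $G$ permutes them. We write $G_X$ for the stabilizer of $X\in\Lambda$, $[X]$ for its orbit, and $E_{[X]}=\sum_{X'\in[X]}E_{X'}$.

\subsubsection{Goal}
We aim to prove the following theorem without a presentation of $\kk B$ and without cellular chain complexes. The \textit{degree character} $\deg(X)$ is a $\pm1$-valued character of $G_X$, recalled in Section~\ref{sec:degree}.

\begin{maintheorem}[Commins--Steinberg; Theorem~\ref{thm:cw}]\label{main:cw}
Let $B$ be a connected CW LRB. If $X\le Y$ in $\Lambda$ and $r=\rk(Y)-\rk(X)$, then as $G_X\cap G_Y$-representations,
\begin{equation}\label{eq:local}
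E_Y\cdot\kk B\cdot E_X\cong\deg(X)\otimes\rH^{r-2}((X,Y))\otimes\deg(Y).
\end{equation}
Moreover, for all orbits $[X],[Y]\in\Lambda/G$ there is an isomorphism of $G$-representations
\begin{equation}\label{eq:global}
E_{[Y]}\cdot\kk B\cdot E_{[X]}\cong\bigoplus_{\substack{[X'\le Y']:\\X'\in[X],\ Y'\in[Y]}}\Bigl[\deg(X')\otimes\rH^{\mathrm{top}}((X',Y'))\otimes\deg(Y')\Bigr]\Big\uparrow_{G_{X'}\cap G_{Y'}}^G,
\end{equation}
where the sum is over $G$-orbits of pairs and $\mathrm{top}=\rk(Y')-\rk(X')-2$.
\end{maintheorem}

\subsubsection{Summary of the proof}
We compute characters, using Brauer characters when $\kk$ has positive characteristic. Each pair $X\le Y$ determines a subposet $B(X,Y)$ of $B$ with an action of $G_X\cap G_Y$ (Definition~\ref{def:BXY}). Write $Q^g$ for the subposet of a poset $Q$ fixed by $g$, and $\rchi$ for the reduced Euler characteristic. Two short counts give the following formula, which has no CW hypothesis.

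\begin{maintheorem}[Theorem~\ref{thm:char}]\label{main:char}
Let $B$ be any connected LRB and let $g\in G$. For $X,Y\in\Lambda^g$, let $P(X,Y)$ be the character of $E_Y\cdot\kk B\cdot E_X$ at $g$. Then the matrix $P$ is the inverse of the matrix
\[
M(X,Y)=\begin{cases}-\rchi\bigl(B(X,Y)^g\bigr)&\text{if }X\le Y,\\0&\text{otherwise.}\end{cases}
\]
\end{maintheorem}

In a CW LRB every $B(X,Y)$ is a sphere, and we use this twice. First, $M$ is the zeta matrix of $\Lambda^g$ conjugated by a diagonal matrix of signs (Lemma~\ref{lem:signs}). So, up to those signs, $P$ is the M\"obius function of $\Lambda^g$. Second, an open interval of $\Lambda$ is a homotopy retract of a punctured sphere, so its cohomology lies in a single degree (Lemma~\ref{lem:retract}). The M\"obius function is therefore the character of that cohomology group up to sign, and Theorem~\ref{main:cw} follows.

No result of \cite{CS} is used, nor any theorem about CW LRBs from \cite{MSS}. Since we compare characters, we do not obtain the explicit map that the proof in \cite{CS} constructs.

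\subsubsection{Connections with earlier work}
The group action on $B(X,Y)$ comes from \cite[\S6.3]{CS}. The map in the proof of Lemma~\ref{lem:signs} comes from \cite[\S6.5]{CS}, where it serves to compare degrees with determinants for arrangements. We prove what we need about both.

For $g=1$, Theorem~\ref{main:char} can be deduced from the computation of Ext-groups in \cite{MSS15,MSS}, and Lemma~\ref{lem:count1} is the formula for Cartan invariants in \cite{Saliola07} and \cite[Theorem 4.18]{MSS}. Our proof of that lemma twists by $g$ an idea of Thi\'ery \cite{Thiery}, who obtains the Cartan matrix of a monoid by counting solutions of $ybx=b$. Lemma~\ref{lem:count2} is an Euler characteristic count in the manner of Zaslavsky \cite{Zaslavsky} and \cite[\S9]{MSS}. The method of reading characters from fixed subposets is that of Baclawski--Bj\"orner \cite{BB} and Stanley \cite{Stanley}; it also appears in \cite[\S7.3]{CS}.

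The conclusions of Lemmas~\ref{lem:rank} and~\ref{lem:retract} are known from \cite[Theorems 6.2 and 7.14]{MSS}, where the latter is reached through Koszul duality. Our proof of it is a carrier argument of the kind used for poset fiber theorems \cite{Bjorner,BWW}.

\subsubsection{Outline of paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:general} proves Theorem~\ref{main:char}, and Section~\ref{sec:cw} deduces Theorem~\ref{main:cw}. Section~\ref{sec:hereditary}, which is not needed for Theorem~\ref{main:cw}, reads off the hereditary and derangement formulas of \cite{CS} from the same matrices.

\section{Background: LRBs, characters, and poset topology}\label{sec:background}

\subsection{Posets associated to an LRB}
The principal left ideals of $B$, ordered by inclusion, form a meet-semilattice $\Lambda$, the \textbf{support semilattice}. Its minimum is written $\hat0$. The \textbf{support map} $\sigma(b)=Bb$ commutes with $G$, and it satisfies \cite{Brown}
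\begin{equation}\label{eq:support}
\sigma(ab)=\sigma(a)\wedge\sigma(b),\qquad\qquad \sigma(a)\le\sigma(b)\iff ab=a.
\end{equation}
We order $B$ by declaring $a\le b$ when $ba=a$. Left multiplication preserves this order, since $(cb)(ca)=cba$. By \eqref{eq:support}, $a<b$ implies $\sigma(a)<\sigma(b)$. We write $B_{\ge X}=\{b:\sigma(b)\ge X\}$. For a poset $Q$, the symbols $Q^{\le y}$ and $Q^{<y}$ denote the elements weakly and strictly below $y$.

An element $g\in G_Y$ need not fix a given $y$ of support $Y$. Following \cite{CS}, we correct for this by setting
\[
g\ast_y b=y\,g(b)\qquad(b\le y).
\]

\begin{lemma}\label{lem:star}
Let $\sigma(y)=Y$.
\begin{enumerate}
\item[(i)] The rule $\ast_y$ is an action of $G_Y$ on the poset $B^{\le y}$, and $\sigma(g\ast_yb)=g(\sigma(b))$.
\item[(ii)] If $\sigma(y')=Y$, then $b\mapsto y'b$ is a support-preserving $G_Y$-isomorphism $B^{\le y}\to B^{\le y'}$.
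\item[(iii)] If $g\ast_yz=z$, then $g$ fixes $\sigma(z)$, and $g\ast_zb=g\ast_yb$ for all $b\le z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:support} throughout. For (i), the maps preserve order, the identity of $G$ acts trivially, and $y\,g(y\,h(b))=y\,g(y)\,gh(b)=y\,gh(b)$. The support of $y\,g(b)$ is $Y\wedge g(\sigma(b))=g(\sigma(b))$. For (ii), the inverse is $b\mapsto yb$, and $y'y\,g(b)=y'g(b)=y'g(y'b)$. For (iii), the first claim follows from (i), and $z\,g(b)=y\,g(z)\,g(b)=y\,g(zb)=y\,g(b)$.
\end{proof}

\begin{definition}\label{def:BXY}
For $X\le Y$, let $B(X,Y)$ be the poset $B_{\ge X}^{<y}$ with $G_X\cap G_Y$ acting by $\ast_y$, where $\sigma(y)=Y$. By Lemma~\ref{lem:star}(ii), it is independent of $y$ up to equivariant isomorphism. Note that $B(X,X)$ is empty.
\end{definition}

\subsection{Idempotents}
For $Z\in\Lambda$, let $\varepsilon_Z\colon\kk B\to\kk$ be the algebra homomorphism sending $b\in B$ to $1$ if $\sigma(b)\ge Z$ and to $0$ otherwise. We need one fact about the structure of $\kk B$.

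\begin{thm}[{Brown \cite{Brown}; see \cite[Corollary 4.12]{MSS}}]
The map $(\varepsilon_Z)_{Z\in\Lambda}\colon\kk B\to\kk^\Lambda$ is surjective and its kernel $J$ is nilpotent. Thus $J$ is the radical of $\kk B$.
\end{thm}

As in \cite{CS}, we let $\{E_X:X\in\Lambda\}$ be any family of orthogonal idempotents with sum $1$ such that
\[
\varepsilon_Z(E_X)=\delta_{Z,X}\qquad\text{and}\qquad g(E_X)=E_{g(X)}\quad(g\in G).
\]
Such families exist. By Taft's theorem \cite{Taft}, $J$ has a $G$-stable complementary subalgebra because $|G|$ is invertible and $\kk^\Lambda$ is separable, and we may take the primitive idempotents of that subalgebra.

The $E_{[X]}$ form a complete family of primitive orthogonal idempotents of $(\kk B)^G=\bigoplus_{[X]}\kk E_{[X]}\oplus J^G$. Any other such family is conjugate to this one by a $G$-invariant unit. Hence the $G$-representations $E_{[Y]}\cdot\kk B\cdot E_{[X]}$, called the \textbf{invariant Peirce components}, do not depend on the choice.

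\subsection{Characters and poset topology}
Let $V$ be a representation over $\kk$ of a subgroup of $G$. We write $\ch(g\mid V)$ for its ordinary character if $\kk$ has characteristic zero, and for its Brauer character otherwise. In both cases the values lie in a field of characteristic zero, and the following facts are standard (see \cite[Chapters 3, 4, 9, 10]{Webb}).
\begin{itemize}
\item The value $\ch(g\mid V)$ depends only on the eigenvalues of $g$, counted with multiplicity. It is additive on short exact sequences and multiplicative on tensor products.
\item If $g$ permutes the summands of $V=\bigoplus_iV_i$, then $\ch(g\mid V)=\sum_{g(i)=i}\ch(g\mid V_i)$. In particular, the character of a permutation representation counts fixed points.
\item Since $|G|$ is invertible in $\kk$, the character determines $V$ up to isomorphism.
\end{itemize}

For a finite poset $Q$, let $\|Q\|$ be the realization of its order complex. Topological terms applied to $Q$ refer to $\|Q\|$, and (co)homology has coefficients in $\kk$. The reduced Euler characteristic is given by
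\begin{equation}\label{eq:euler}
-\rchi(Q)=\sum_c(-1)^{|c|},
\end{equation}
where $c$ runs over all chains of $Q$, including the empty one. An automorphism that stabilizes a chain fixes it pointwise. So if $g$ acts on $Q$, taking characters in the augmented chain and cochain complexes gives the Hopf trace formula
\begin{equation}\label{eq:hopf}
\rchi(Q^g)=\sum_i(-1)^i\ch\bigl(g\mid\rH_i(Q)\bigr)=\sum_i(-1)^i\ch\bigl(g\mid\rH^i(Q)\bigr).
\end{equation}
We also use P.~Hall's theorem that the M\"obius function satisfies $\mu_Q(p,q)=\rchi((p,q))$ for $p<q$. The empty poset is a sphere of dimension $-1$. As in \cite{CS}, the degenerate interval $(p,p)$ is assigned the trivial representation as its (co)homology in degree $-2$.

\section{Invariant Peirce components for general LRBs}\label{sec:general}

Fix $g\in G$. The rows and columns of all our matrices are indexed by $\Lambda^g$. Let $P$ and $M$ be as in Theorem~\ref{main:char}. Let $\zeta$ be the zeta matrix, whose $(X,Y)$ entry is $1$ if $X\le Y$ and $0$ otherwise; its inverse is $\mu_{\Lambda^g}$. We compare both $P$ and $M$ with the matrix
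\[
N(X,Y)=\#\{b\le y:\ \sigma(b)=X,\ g\ast_yb=b\},\qquad\text{where }\sigma(y)=Y.
\]
By Lemma~\ref{lem:star}(ii), this count does not depend on $y$.

\subsection{Lemmas towards Theorem~\ref{main:char}}

\begin{lemma}\label{lem:count1}
We have $P\zeta=N$.
\end{lemma}

\begin{proof}
Let $X,Y\in\Lambda^g$ be arbitrary, and choose $x,y\in B$ with these supports. Let $F_X$ be the sum of the $E_{X'}$ over all $X'\le X$ in $\Lambda$, and define $F_Y$ likewise. These idempotents are fixed by $g$. Every $\varepsilon_Z$ takes the same value on $F_X$ as on $x$, so $F_X-x\in J$. Similarly $F_Y-y\in J$. Therefore the linear operators
\[
T(a)=F_Y\,g(a)\,F_X\qquad\text{and}\qquad T'(a)=y\,g(a)\,x
\]
on $\kk B$ preserve the filtration $\kk B\supseteq J\supseteq J^2\supseteq\cdots\supseteq0$ and agree on its successive quotients. Hence they have the same eigenvalues, with multiplicity.

The operator $T$ maps $\kk B$ into $F_Y\cdot\kk B\cdot F_X$, and it acts there as $g$. The operator $T'$ maps $\kk B$ into the span of the set $yBx=\{b\le y:\sigma(b)\le X\}$, and it permutes this set by $b\mapsto g\ast_yb$. Both restrictions are invertible, so their eigenvalues are exactly the nonzero eigenvalues of $T$ and $T'$. Thus $\ch(g\mid F_Y\cdot\kk B\cdot F_X)$ is the number of fixed points in $yBx$. Splitting the first quantity into Peirce components and the second by support gives
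\[
\sum_{X'\le X}\ \sum_{Y'\le Y}P(X',Y')=\sum_{X'\le X}N(X',Y),
\]
where $X'$ and $Y'$ range over $\Lambda^g$. This says that $\zeta^{\mathsf T}P\zeta=\zeta^{\mathsf T}N$, and we cancel $\zeta^{\mathsf T}$.
\end{proof}

\begin{lemma}\label{lem:count2}
We have $MN=\zeta$.
\end{lemma}

\begin{proof}
Let $X,Y\in\Lambda^g$ and $\sigma(y)=Y$. Let $Q$ be the subposet of $B_{\ge X}^{\le y}$ fixed by $g$ under $\ast_y$. For $z\in Q$, Lemma~\ref{lem:star}(iii) identifies $Q^{<z}$ with $B(X,\sigma(z))^g$. Grouping the nonempty chains $c$ of $Q$ by their largest element $z$ and using \eqref{eq:euler}, we get
\[
\sum_{c\neq\emptyset}(-1)^{|c|-1}=\sum_{z\in Q}-\rchi(Q^{<z})=\sum_{Z\in\Lambda^g}M(X,Z)\,N(Z,Y).
\]
The left side is the unreduced Euler characteristic of $Q$. If $X\le Y$ it is $1$, because $Q$ has the maximum $y$. Otherwise it is $0$, because $Q$ is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{main:char}}

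\begin{thm}\label{thm:char}
For every connected LRB and every $g\in G$, we have $P=M^{-1}$.
\end{thm}

\begin{proof}
The two lemmas give $MP\zeta=MN=\zeta$, and $\zeta$ is invertible.
\end{proof}

The case $g=1$ shows that $E_Y\cdot\kk B\cdot E_X=0$ unless $X\le Y$. Now $E_{[Y]}\cdot\kk B\cdot E_{[X]}$ is the direct sum of the spaces $E_{Y'}\cdot\kk B\cdot E_{X'}$ with $X'\in[X]$ and $Y'\in[Y]$, and $G$ permutes these spaces as it permutes the pairs $(X',Y')$. Collecting them into orbits gives
\begin{equation}\label{eq:induce}
E_{[Y]}\cdot\kk B\cdot E_{[X]}\cong\bigoplus_{\substack{[X'\le Y']:\\X'\in[X],\ Y'\in[Y]}}\bigl(E_{Y'}\cdot\kk B\cdot E_{X'}\bigr)\Big\uparrow_{G_{X'}\cap G_{Y'}}^G.
\end{equation}

\begin{example}
Let $B$ be the face monoid of the reflection arrangement of $S_3$, so that the poset $B$ is the face poset of a hexagon. Let $g$ be the reflection in a line $H$. Then $\Lambda^g=\{\hat0<H<\hat1\}$. The poset $B(\hat0,H)^g$ is empty, while $B(\hat0,\hat1)^g$ and $B(H,\hat1)^g$ both consist of the two edges with support $H$. Hence
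\[
M=\begin{pmatrix}1&1&-1\\0&1&-1\\0&0&1\end{pmatrix},\qquad
P=\begin{pmatrix}1&-1&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
The entries of $P$ sum to $3$, the number of faces fixed by $g$, as they must.
\end{example}

\section{Invariant Peirce components for CW LRBs}\label{sec:cw}

From here until the end of the section, $B$ is a \textbf{CW LRB}. This means that each $B_{\ge X}$ is a CW poset, that is, $\|B_{\ge X}^{<y}\|$ is homeomorphic to a sphere for all $y\in B_{\ge X}$. In our notation, every $B(X,Y)$ is a sphere.

\subsection{Ranks and degree characters}\label{sec:degree}

\begin{lemma}\label{lem:rank}
The poset $\Lambda$ is graded, and the sphere $B(X,Y)$ has dimension $\rk(Y)-\rk(X)-1$.
\end{lemma}

\begin{proof}
Put $\ell(X,Y)=\dim B(X,Y)+1$. A triangulated sphere is pure, so every maximal chain of $B(X,Y)$ has $\ell(X,Y)$ elements. Let $X<Y$ be the supports of $x$ and $y$. Replacing $x$ by $yx$, we may assume that $x<y$. Since $x$ is minimal in $B_{\ge X}$, a maximal chain of $B^{<y}$ through $x$ splits into a maximal chain of $B^{<x}$ and a maximal chain of $B_{\ge X}^{<y}$. Hence $\ell(X,Y)=\ell(\hat0,Y)-\ell(\hat0,X)$.

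If $Y$ covers $X$, then all elements of $B(X,Y)$ have support $X$. They form a nonempty antichain, so $\ell(X,Y)=1$. Thus $\rk(X)=\ell(\hat0,X)$ is the rank function of $\Lambda$.
\end{proof}

\begin{definition}
The \textbf{degree character} of $G_Y$ is the one-dimensional representation
\[
\deg(Y)=\rH_{\rk(Y)-1}\bigl(B(\hat0,Y)\bigr).
\]
\end{definition}

\begin{remark}
This is the character of \cite[\S6.3]{CS}, as is observed there. In that paper each cell $\|B^{\le b}\|$ is given an orientation $\widehat b$, in such a way that left multiplication by $z$ carries $\widehat b$ to $\widehat{zb}$ whenever $\sigma(z)\ge\sigma(b)$. The degree of $g\in G_Y$ is then the sign with which $g$ carries $\widehat y$ to $\pm\widehat{g(y)}$. Left multiplication by $y$ carries $\widehat{g(y)}$ back to $\widehat y$. So this sign is the degree of $b\mapsto g\ast_yb$ on the cell $\|B^{\le y}\|$, which equals its degree on the boundary sphere $B(\hat0,Y)$.
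\end{remark}

\subsection{Lemmas towards Theorem~\ref{main:cw}}
Fix $g\in G$. For $X\in\Lambda^g$ put $d_X=M(\hat0,X)$. By \eqref{eq:hopf},
\begin{equation}\label{eq:d}
d_X=(-1)^{\rk(X)}\ch(g\mid\deg(X)).
\end{equation}
This number is both an integer and a root of unity, so $d_X=\pm1$.

\begin{lemma}\label{lem:signs}
If $X\le Y$ in $\Lambda^g$, then $M(X,Y)=d_Xd_Y$.
\end{lemma}

\begin{proof}
Both sides are $1$ when $X=Y$. Otherwise choose $x<y$ with supports $X$ and $Y$. Let $R$ be the poset obtained by placing all of $B^{<x}$ below all of $B_{\ge X}^{<y}$, with $g$ acting by $\ast_x$ on the first part and by $\ast_y$ on the second. Then $\|R\|$ is the join of two spheres, so by Lemma~\ref{lem:rank} it is a sphere of the same dimension as $B^{<y}$. Define
\[
f\colon B^{<y}\to R,\qquad f(b)=\begin{cases}b&\text{if }\sigma(b)\ge X,\\xb&\text{otherwise.}\end{cases}
\]
In the second case $xb<x$ by \eqref{eq:support}. The map $f$ preserves order, because left multiplication does and $B_{\ge X}$ is an upper set. It also commutes with $g$. This is clear in the first case, and in the second
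\[
f(g\ast_yb)=xy\,g(b)=x\,g(b)=x\,g(x)\,g(b)=g\ast_xf(b).
\]

The only preimage of $x$ is $x$, and $f$ fixes every element comparable to $x$. So a maximal chain of $B^{<y}$ through $x$ is sent to a top simplex of $\|R\|$ which is the image of no other simplex. Thus $f$ has degree $\pm1$ and is an isomorphism on homology. By \eqref{eq:hopf}, $d_Y=-\rchi(R^g)$.

A chain of $R^g$ consists of an arbitrary chain of $B(\hat0,X)^g$ together with an arbitrary chain of $B(X,Y)^g$. So \eqref{eq:euler} gives $d_Y=-\rchi(R^g)=d_X\,M(X,Y)$, and we multiply by $d_X$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $X<Y$ in $\Lambda$ and $r=\rk(Y)-\rk(X)$. Then $\rH^j((X,Y))=0$ for $j\ne r-2$.
\end{lemma}

\begin{proof}
If $r=1$ the interval is empty, so assume $r\ge2$. Fix $y$ of support $Y$ and let $U=\{b<y:\sigma(b)>X\}$. This poset is obtained from the $(r-1)$-sphere $B_{\ge X}^{<y}$ by deleting a nonempty antichain, namely the elements of support $X$. Each simplex has at most one deleted vertex. Pushing away from that vertex shows that $\|U\|$ is a deformation retract of the sphere punctured at the deleted vertices. So $U$ has reduced cohomology only in degree $r-2$.

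It now suffices to find a continuous map $s\colon\|(X,Y)\|\to\|U\|$ whose composite with the support map $\sigma\colon\|U\|\to\|(X,Y)\|$ is homotopic to the identity. Indeed, $\rH^j((X,Y))$ is then a direct summand of $\rH^j(U)$.

We construct $s$ by induction on skeleta, sending each simplex $c=(Z_0<\dots<Z_i)$ into the sphere $\|B_{\ge Z_0}^{<y}\|\subseteq\|U\|$. The boundary of $c$ is already sent into this sphere, because the least element of each face is at least $Z_0$. The sphere has dimension $\rk(Y)-\rk(Z_0)-1\ge i$, so it is $(i-1)$-connected, and $s$ extends over $c$.

Both $\sigma\circ s$ and the identity send $c$ into the cone $\|[Z_0,Y)\|$, which contains the corresponding cones for the faces of $c$. Since cones are contractible, the same induction extends a homotopy between the two maps over each $c\times[0,1]$, with values in the cone of $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:cw}}

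\begin{thm}\label{thm:cw}
The isomorphisms \eqref{eq:local} and \eqref{eq:global} hold for every connected CW LRB.
\end{thm}

\begin{proof}
Let $X\le Y$, $r=\rk(Y)-\rk(X)$ and $g\in G_X\cap G_Y$. Let $D$ be the diagonal matrix of the signs $d_Z$, for $Z\in\Lambda^g$. Lemma~\ref{lem:signs} says that $M=D\zeta D$, so Theorem~\ref{thm:char} gives $P=D\zeta^{-1}D$. That is,
\[
\ch(g\mid E_Y\cdot\kk B\cdot E_X)=d_X\,\mu_{\Lambda^g}(X,Y)\,d_Y.
\]
If $X<Y$, then Hall's theorem, \eqref{eq:hopf} and Lemma~\ref{lem:retract} give
\[
\mu_{\Lambda^g}(X,Y)=(-1)^{r}\ch\bigl(g\mid\rH^{r-2}((X,Y))\bigr).
\]
If $X=Y$, this holds by convention. The sign $(-1)^r$ cancels the signs $(-1)^{\rk(X)}$ and $(-1)^{\rk(Y)}$ in \eqref{eq:d}. So the two sides of \eqref{eq:local} have the same character and are isomorphic. Substituting into \eqref{eq:induce} gives \eqref{eq:global}.
\end{proof}

\section{Invariant Peirce components for hereditary LRBs}\label{sec:hereditary}

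We drop the CW hypothesis and recover the two main results of \cite[\S7]{CS}. The matrix $I-M$ is strictly triangular, so Theorem~\ref{thm:char} gives $P=\sum_{m\ge0}(I-M)^m$. For $X<Y$ in $\Lambda^g$ this reads
\begin{equation}\label{eq:chains}
\ch(g\mid E_Y\cdot\kk B\cdot E_X)=\sum_{\substack{X=X_0<\dots<X_m=Y\\\text{in }\Lambda^g}}\ \prod_{i=1}^m\rchi\bigl(B(X_{i-1},X_i)^g\bigr).
\end{equation}

\subsection{Hereditary algebras}
Here we need one published result, to translate the hypothesis into topology. Let $\kk_X$ be the simple module with character $\varepsilon_X$. For $X<Y$ and $n\ge1$, Margolis--Saliola--Steinberg \cite[Theorem 5.18]{MSS} prove that $\Ext^n_{\kk B}(\kk_X,\kk_Y)\cong\rH^{n-1}(B(X,Y))$ as vector spaces.

\begin{cor}[Commins--Steinberg]
Suppose that $\kk B$ is hereditary and $X<Y$. Then as $G$-representations,
\[
E_{[Y]}\cdot\kk B\cdot E_{[X]}\cong\bigoplus_{\substack{m\ge1,\ [X_0<\dots<X_m]:\\X_0\in[X],\ X_m\in[Y]}}\Bigl(\bigotimes_{i=1}^m\rH_0\bigl(B(X_{i-1},X_i)\bigr)\Bigr)\Big\uparrow_{\bigcap_iG_{X_i}}^G.
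\]
\end{cor}

\begin{proof}
Since $\Ext^n$ vanishes for $n\ge2$, each nonempty poset $B(X_{i-1},X_i)$ has reduced homology only in degree $0$. By \eqref{eq:hopf}, each product in \eqref{eq:chains} is then the character at $g$ of the displayed tensor product. The group $G$ permutes these tensor products as it permutes the chains. So on both sides of the claimed isomorphism, the character at $g$ is the sum of these products over all chains in $\Lambda^g$ that start in $[X]$ and end in $[Y]$.
\end{proof}

\subsection{Generalized derangement representations}
Let $G$ act on a finite geometric lattice $\mathcal L$. In this subsection, $\hat0$, $\hat1$, inequalities and intervals refer to $\mathcal L$. Brown's LRB monoid $S(\mathcal L)$ \cite[\S6.2]{Brown} consists of the saturated chains that start at $\hat0$. The product of $(Z_0,\dots,Z_j)$ and $(W_0,\dots,W_l)$ is $(Z_0,\dots,Z_j,Z_j\vee W_1,\dots,Z_j\vee W_l)$ with repetitions removed. Sending a chain to its last element identifies the support semilattice with the dual of $\mathcal L$.

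Put $\Der(\mathcal L)=E_{\hat0}\cdot\kk S(\mathcal L)\cdot E_{\hat1}$, which is trivial when $\mathcal L$ has one element. Let $\mathcal F(\mathcal L)$ be the set of maximal chains of $\mathcal L$. For $Y<X$, let $V_{X,Y}$ be the permutation representation on the atoms of $[Y,X]$ with one trivial summand removed.

\begin{cor}[Commins--Steinberg]
The following hold for $G$-representations, the second as virtual representations and the third when $\hat0\ne\hat1$:
\begin{align*}
\kk\mathcal F(\mathcal L)&\cong\bigoplus_{[Y]\in\mathcal L/G}\Der([Y,\hat1])\big\uparrow_{G_Y}^G,\\
\Der(\mathcal L)&\cong\bigoplus_{[Y]\in\mathcal L/G}(-1)^{\rk(Y)}\Bigl(\rH_{\rk(Y)-2}((\hat0,Y))\otimes\kk\mathcal F([Y,\hat1])\Bigr)\Big\uparrow_{G_Y}^G,\\
\Der(\mathcal L)&\cong\bigoplus_{[\hat1=X_0>\dots>X_m=\hat0]}\Bigl(\bigotimes_{i=1}^mV_{X_{i-1},X_i}\Bigr)\Big\uparrow_{\bigcap_iG_{X_i}}^G.
\end{align*}
\end{cor}

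\begin{proof}
In $B=S(\mathcal L)$, the elements below $y$ are the chains that extend $y$. The action $\ast_y$ keeps $y$ and applies $g$ to the extension. So for $Y<X$ the poset $B(X,Y)$ has one component for each atom of $[Y,X]$, and each component has a maximum. Hence $\rchi(B(X,Y)^g)=\ch(g\mid V_{X,Y})$, and \eqref{eq:chains} is the character form of the third formula.

Comparing \eqref{eq:chains} for $\mathcal L$ and for $[Y,\hat1]$ shows that $P(\hat1,Y)=\ch(g\mid\Der([Y,\hat1]))$. The description of $\ast_y$ shows that $N(\hat1,Y)=\ch(g\mid\kk\mathcal F([Y,\hat1]))$. The $(\hat1,\hat0)$ entries of $N=P\zeta$ and $P=N\zeta^{-1}$ are
\[
N(\hat1,\hat0)=\sum_{Y\in\mathcal L^g}P(\hat1,Y)\qquad\text{and}\qquad P(\hat1,\hat0)=\sum_{Y\in\mathcal L^g}\mu_{\mathcal L^g}(\hat0,Y)\,N(\hat1,Y).
\]
The first identity is the character form of the first formula. The second gives the second formula by Hall's theorem, \eqref{eq:hopf}, and Folkman's theorem \cite{Folkman} that $(\hat0,Y)$ has reduced homology only in degree $\rk(Y)-2$.
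\end{proof}

\end{document}
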